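# Spacetime-Optimal Clifford+T State Preparation at Every Width

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the cost of preparing an arbitrary quantum state with the gates {H, S, T, CNOT}, for every precision and every number of ancillas. For an $n$-qubit state and error $\epsilon$, put $L=\log(1/\epsilon)$ and $K=2^nL$. With $q\ge n$ qubits in total, the optimal depth is
$$\Theta\Big(\log K+\frac{K}{q\log 2q}+\frac Lq\Big).$$
The same circuits have optimal spacetime allocation, size and T-count for their width. They use no measurements and restore all ancillas exactly. In particular, depth $\Theta(\log K)$ and spacetime allocation $\Theta(K/\log K+L)$ are achieved together, which closes the gap left by Gui, Dalzell, Achille, Suchara and Chong. At fixed error, the spacetime allocation falls from $O(2^n\log n)$ to $\Theta(2^n/n)$. We also obtain faster preparation of many states with shared ancillas, and we show that almost all ancillas can be dirty.

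## 1 Introduction

Quantum state preparation (QSP) asks for a circuit that takes $|0^n\rangle$ to a given state
$$|\psi\rangle=\sum_{x=0}^{N-1}\psi_x|x\rangle,\qquad N=2^n .$$
It is the data-loading step of algorithms for simulation, linear systems and machine learning. With arbitrary single-qubit gates and CNOT, the optimal depth is known for every number of ancillas [2, 3]. Fault-tolerant computers, however, use a discrete gate set and can only approximate $|\psi\rangle$.

For the gate set {H, S, T, CNOT}, Gui et al. [1] studied depth together with *spacetime allocation* (SA), the total time for which qubits are in use. Throughout, logarithms are base 2, and
$$L=\log(1/\epsilon),\qquad K=NL .$$
Their protocol has depth $O(n+L)$ and SA $O(N(L+\log n))$. Their lower bound on SA is $\Omega(K/\log K)$, and they asked whether it is tight. We show that it is tight up to a necessary additive term $L$. This follows from a complete tradeoff between time and space.

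**Theorem 1.1.** *Let $n\ge1$, $0<\epsilon\le1/64$ and $q\ge n$. For every $n$-qubit state $|\psi\rangle$ there is a {H, S, T, CNOT} circuit on at most $q$ qubits that maps the all-zero state to $|\tilde\psi\rangle|0\cdots0\rangle$, where $\||\psi\rangle-|\tilde\psi\rangle\|\le\epsilon$, and that has*
$$\text{depth}=O\Big(\log K+\frac{K}{q\log 2q}+\frac Lq\Big),\tag{1}$$
$$\text{size}\le\mathrm{SA}=O\Big(\frac{K}{\log\min(2q,K)}+L\Big),\tag{2}$$
$$\text{T-count}=O\Big(\sqrt K+\frac Kq+L\Big).\tag{3}$$
*Each of the four costs is optimal in the worst case among circuits on $q$ qubits, even if garbage is allowed. All implied constants are absolute.*

| Method | Qubits | Depth | SA | T-count |
|---|---|---|---|---|
| Gui et al. [1] | $O(N)$ | $O(n+L)$ | $O(NL')$ | $O(NL')$ |
| [1] with the rotations of [9]† | $O(NL')$ | $O(\log K)$ | $O(NL'\log L')$ | $O(NL')$ |
| Zhang and Yuan [4] | $n\lesssim q\lesssim N$ | $\tilde O(K\log q/q)$ | $\tilde O(K\log q)$ | $O(K)$ |
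| **This work, least depth** | $\Theta\big(\frac{K}{\log^2K}+\frac{L}{\log K}\big)$ | $\Theta(\log K)$ | $\Theta\big(\frac{K}{\log K}+L\big)$ | $\Theta(\sqrt K+L)$ |
| **This work, no ancillas** | $n$ | $\Theta\big(\frac{K}{n\log 2n}\big)$ | $\Theta\big(\frac{K}{\log 2n}\big)$ | $\Theta(K/n)$ |

*Table 1. Clifford+T state preparation. Here $L'=L+\log n$, and $\tilde O$ hides doubly logarithmic factors. The row marked † is our estimate for a direct substitution. Results on gate counts alone are discussed in Sec. 2.4.*

Our contributions are as follows.

1. We give a protocol, FLAT+MUX, that attains (1)–(3) (Sec. 3).
2. We show that a single-qubit rotation has depth $\Theta(\log L+L/q)$ on $q$ qubits (Sec. 3.2). Depth $O(\log L)$ therefore needs only $\Theta(L/\log L)$ ancillas, where Ref. [9] uses $O(L)$.
3. We prepare $w$ different states with $N$ shared ancillas in depth $O(\log K+wL/n)$ (Sec. 4).
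4. We show that in the least-depth circuit only $O(\sqrt K+L/\log K)$ ancillas need to be clean (App. B). Ref. [1] asked whether the dirty fraction can approach one.

The protocol has two parts. FLAT reduces QSP to a constant number of multiplexed rotations. MUX replaces each rotation by a word in H and T, and then executes these words in parallel without error. To do so, it expands the matrix of a word in a number system whose place values are the outcome probabilities of a few biased coins. The coins are cheap to toss in parallel, and all dependence on the word moves into one table of signs. Because this step is exact, a long word can be cut into pieces that fit the available space. For the same reason, control qubits can serve as workspace when there are no ancillas.

The results are asymptotic and assume all-to-all connectivity. Our constants are large, and we do not analyze classical compilation time.

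## 2 Background

### 2.1 Quantum Gates

Circuits are unitary and consist of H, S, T and CNOT gates. The gates X, Z, $\mathrm S^\dagger$, $\mathrm T^\dagger$, CZ, Toffoli and $-I$ have exact constant-size circuits without ancillas, so we use them freely. We write $\omega=e^{i\pi/4}$ and $R_z(\theta)=e^{-i\theta Z/2}$, and define $R_y$ likewise.

A circuit *implements* $U$ if it maps $|\varphi\rangle|0\cdots0\rangle$ to $(U|\varphi\rangle)|0\cdots0\rangle$ for every $|\varphi\rangle$. It implements $U$ *to error* $\delta$ if it implements some $U'$ with $\|U-U'\|\le\delta$. In both cases the ancillas are restored exactly.

A *multiplexor* with $k$ controls is a unitary $\sum_{x\in\{0,1\}^k}|x\rangle\langle x|\otimes U_x$ with one target qubit. If all the $U_x$ are $R_z$ gates, or all are $R_y$ gates, it is a *multiplexed rotation*. The two kinds differ by Clifford gates on the target.

A qubit can be copied in the computational basis to $s$ ancillas by a CNOT tree. The AND of $s$ qubits can be computed by a Toffoli tree. Each takes $O(s)$ gates and ancillas and depth $O(\log 2s)$. We also use the following published facts.

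**Fact 1** [13, 14]. Every element of SU(2) is within operator norm $\delta\le1/2$ of a word of length $O(\log(1/\delta))$ in H and T.

This is unconditional: the determinant-one words form a dense, finitely generated subgroup with algebraic entries, so they have a spectral gap. Ref. [15] gives a practical algorithm.

**Fact 2** [16]. Every unitary with entries in $\mathbb Z[1/\sqrt2,i]$ is implemented exactly by some circuit with one ancilla.

**Fact 3** [17]. A NOT with $k$ controls takes $O(k)$ Toffoli gates, given one further qubit in an arbitrary state, which is restored.

**Fact 4** [18]. A multiplexed $R_z$ with $k$ controls is a product of $2^k$ $R_z$ gates and at most $2^k$ CNOTs.

**Fact 5** (partial coloring [19]). Let $v_1,\dots,v_M\in\mathbb R^f$ and $s^0\in[-1,1]^f$, and let $\lambda\ge0$ satisfy $Me^{-\lambda^2/16}\le f/16$. Then some $s\in[-1,1]^f$ has at least $f/2$ coordinates equal to $\pm1$ and satisfies $|\langle v_j,s-s^0\rangle|\le\lambda\|v_j\|$ for all $j$.

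Ref. [19] obtains coordinates arbitrarily close to $\pm1$, and compactness gives this form.

**Fact 6** (oblivious amplitude amplification [20]). Let $\Pi$ project an auxiliary register onto its all-zero state, and put $R=2\Pi-I$. Suppose that the all-zero block of a unitary $W$ is $U\sin\phi$, with $U$ unitary. Then the all-zero block of $(-WRW^\dagger R)^jW$ is $U\sin((2j+1)\phi)$.

### 2.2 Spacetime Allocation

Following [1], we count a qubit as allocated in a layer if it is not in the state $|0\rangle$ or if a gate acts on it. SA is the number of allocated qubits, summed over the layers. Hence
$$\text{size}\le\mathrm{SA}\le\text{width}\times\text{depth}.\tag{4}$$
Ref. [1] gains by releasing ancillas early. We will instead keep few enough qubits busy that even the right side of (4) is optimal.

### 2.3 Lower Bounds

The bounds below use known arguments [1, 4–7, 21]. We prove them to have constants that are uniform in $n$, $\epsilon$ and $q$. In this subsection, a circuit *succeeds* if the reduced state of its $n$ output qubits is within trace distance $\epsilon\le1/64$ of the target. Each bound concerns the worst-case target.

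**Lemma 2.1.** *Succeeding on all targets requires at least $2^{K/2}$ distinct reduced output states.*

*Proof.* Take a maximal family of pure states with pairwise trace distance greater than $2\epsilon$. The balls of radius $2\epsilon$ around its members cover all pure states, and each has Haar measure $(2\epsilon)^{2(N-1)}$. The family therefore has at least $2^{2(N-1)(L-1)}\ge2^{K/2}$ members. No output serves two of them. ∎

**Lemma 2.2.** *On $q$ qubits, the T-count is $\Omega(\sqrt K+K/q+L)$.*

*Proof.* Suppose that $t$ T gates always suffice.

*The term $L$.* Choose a target whose first qubit equals 1 with probability $2\epsilon$. For the output, $y=1-\langle Z_1\rangle$ then lies in $(0,6\epsilon]$. Conjugating $Z_1$ through the circuit shows that $y\in2^{-t/2}\mathbb Z[\sqrt2]$.

The field automorphism $\sigma:\omega\mapsto-\omega$ sends $\sqrt2$ to $-\sqrt2$, H to $-$H and T to ZT. It fixes S and CNOT and commutes with complex conjugation. So $\sigma(y)$ is the same quantity for another circuit, and it lies in $[0,2]$. Since $2^t y\,\sigma(y)$ is a nonzero integer, $12\epsilon\ge2^{-t}$. Thus $t\ge L-4\ge L/3$.

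*The term $\sqrt K$.* Commuting the Clifford gates to the start writes the output, up to phase, as
$$e^{-i\pi P_t/8}\cdots e^{-i\pi P_1/8}|\varphi\rangle.\tag{5}$$
Here $|\varphi\rangle$ is a stabilizer state and the $P_j$ are Hermitian Pauli operators, possibly the identity. Let $Q_1,\dots,Q_g$, with $g=2n+t$, list the $P_j$ together with X and Z on each output qubit.

Every Pauli expectation on the output qubits is a fixed linear combination of expectations in $|\varphi\rangle$ of products of the $Q_j$. Those are determined by three pieces of data:

- which pairs of the $Q_j$ commute;
- a basis for the subspace of $a\in\mathbb F_2^g$ such that $|\varphi\rangle$ is an eigenvector of $Q_1^{a_1}\cdots Q_g^{a_g}$;
- the eigenvalues, which are powers of $i$, on that basis.

Products outside this subspace have expectation zero. So there are $2^{O(g^2)}$ outputs, and Lemma 2.1 gives $2n+t=\Omega(\sqrt K)$. As $n\le\log K$ and $t\ge2$, we get $t=\Omega(\sqrt K)$.

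*The term $K/q$.* The state (5) is specified by $q+t$ Hermitian Pauli operators, so $(2q+1)(q+t)\ge K/2$. If $q\le\sqrt K/4$, this gives $t\ge K/(10q)$. Otherwise $K/q<4\sqrt K$, and the previous bound applies. ∎

**Lemma 2.3.** *On $q$ qubits, the depth is at least a constant times the expression in (1). Size and SA are at least a constant times the expression in (2).*

*Proof.* A layer is specified by labeling each wire with H, S, T, the index of its CNOT target, or nothing. By Lemma 2.1, the depth $D$ satisfies
$$Dq\log(q+4)\ge K/2 .$$
The backward light cone of the output has at most $n2^D$ wires, so this inequality also holds with $n2^D$ in place of $q$. Since $n\le\log K$, that forces $D=\Omega(\log K)$. Lemma 2.2 gives $D\ge L/(3q)$.

After relabeling ancillas, a circuit with at most $G$ gates acts on $q'=\min(q,n+2G)$ wires. There are at most $(q'+2)^{2G}$ such circuits. Either $G>K$ or $q'\le3K$, and in both cases $G=\Omega(K/\log\min(2q,K))$. Finally, $G\ge L/3$ by Lemma 2.2, and $\mathrm{SA}\ge G$. ∎

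### 2.4 Upper Bounds in Prior Work

**Gate counts.** Rosenthal [5] obtained size $O(K/n)$ over a suitable finite gate set for $L\le\mathrm{poly}(n)$. Gosset, Kothari and Wu [6], improving on [7], obtained the optimal T-count $O(\sqrt K+L)$ with $O(K)$ Clifford gates. Berry, Rawat, Simon and Low [8] achieve the optimal T-count and total gate count together for unitary synthesis, using adaptive circuits. Our table lookup is a parallel form of the one they use. What Theorem 1.1 adds to these results is optimal depth and spacetime allocation, at every width and without measurements.

**Depth.** Besides [1], Zhang and Yuan [4] gave the depth–ancilla tradeoff in Table 1. Vasconcelos [9] synthesizes one rotation in the optimal depth $O(\log L)$ with $O(L)$ ancillas, by block encoding and amplification. Jiang et al. [11] found the optimal tradeoff for CNOT circuits. Nie and Zi [10] found the tradeoff for Boolean oracles up to a logarithmic factor in depth.

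**A remark on Ref. [1].** Lemma 2.5 of [1] states a depth lower bound $\Omega(n+L)$ for $O(N)$ ancillas. At $q=\Theta(N)$, Theorem 1.1 gives depth $\Theta(n+L/n)$. That lemma therefore holds for each fixed $n$, but not with a constant independent of $n$.

## 3 FLAT+MUX State Preparation

### 3.1 FLAT Circuit Structure

A state whose amplitudes are all $O(1/\sqrt N)$ can be prepared with $O(1)$ rounds of amplitude amplification [23]. Random signs and Hadamard transforms spread out a vector, and Refs. [6, 22] use such randomization for state synthesis. We need a bound on every coordinate, which partial coloring supplies. Write $H_m=\mathrm H^{\otimes m}$ and $M=2^m$.

**Lemma 3.1.** *There is an absolute constant $C_0$ with the following property. For every real unit vector $\varphi\in\mathbb R^M$ there are diagonal sign matrices $\Sigma_1,\Sigma_2$ such that*
$$\|H_m\Sigma_2H_m\Sigma_1\varphi\|_\infty\le C_0/\sqrt M .$$

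*Proof.* For uniformly random $\Sigma_1$, the vector $\eta=H_m\Sigma_1\varphi$ satisfies $\mathbb E\,\eta_y^4\le3/M^2$ for each $y$. Fix $\Sigma_1$ with $\sum_y\eta_y^4\le3/M$.

Define $v_z=((H_m)_{zy}\eta_y)_y$, so that $\langle v_z,s\rangle=(H_m\,\mathrm{diag}(s)\,\eta)_z$. By Cauchy–Schwarz, the restriction of $v_z$ to any set $F$ of coordinates has norm at most $M^{-1/2}(3|F|/M)^{1/4}$.

Start from $s=0$. While $F=\{y:|s_y|<1\}$ is nonempty, apply Fact 5 to the coordinates in $F$, with $\lambda=4\sqrt{\ln(16M/|F|)}$. Each application at least halves $|F|$. So for each $t\ge0$, at most one application has $2^{-t-1}<|F|/M\le2^{-t}$. The final sign vector therefore satisfies
$$|\langle v_z,s\rangle|\le M^{-1/2}\sum_{t\ge0}4\sqrt{t+5}\,(3\cdot2^{-t})^{1/4}$$
for every $z$. The series converges, and we take $\Sigma_2=\mathrm{diag}(s)$. ∎

For $n\ge3$, put $m=n-2$ and write
$$|\psi\rangle=\sum_{x\in\{0,1\}^m}\varphi_x|x\rangle|\psi^x\rangle,$$
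with $\varphi_x\ge0$ and two-qubit unit vectors $|\psi^x\rangle$. Let $\chi=H_m\Sigma_2H_m\Sigma_1\varphi$ be the flat vector from Lemma 3.1. Fix an absolute integer $J$ such that $a=\sin\frac{\pi}{4J+2}\le1/C_0$.

Let $A$ apply $H_m$ and then the multiplexed $R_y$ on qubit $m+1$ that sends
$$|z\rangle|0\rangle\mapsto|z\rangle\Big(a\sqrt M\chi_z|0\rangle+\sqrt{1-a^2M\chi_z^2}\,|1\rangle\Big).$$

> **Algorithm 1: FLAT**
> 1. Apply $A$ to the first $m+1$ qubits.
> 2. Repeat $J$ times: apply $-Z$ to qubit $m+1$, then $A^\dagger$, then $2|0^{m+1}\rangle\langle0^{m+1}|-I$, then $A$.
> 3. Apply $H_m$, $\Sigma_2$, $H_m$, $\Sigma_1$, in this order, to the first $m$ qubits.
> 4. Controlled on $x$, prepare $|\psi^x\rangle$ in the last two qubits.

**Lemma 3.2.** *Every $n$-qubit state is prepared exactly, on $n$ qubits, by $O(1)$ multiplexed rotations and $O(1)$ layers of single-qubit Clifford gates.*

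*Proof.* After Step 1, the component in which qubit $m+1$ equals 0 is $a|\chi\rangle|0\rangle$. Step 2 is amplitude amplification, and it raises this amplitude to $\sin(\pi/2)=1$. Step 3 turns $\chi$ into $\varphi$.

Qubit $n$ remains in $|0\rangle$ during Steps 1–3. Any diagonal unitary on the other qubits can therefore be applied as a multiplexed $R_z$ with target $n$.

In Step 4, a multiplexed $R_y$ sets the marginal amplitudes of qubit $n-1$. A multiplexed SU(2) gate then sets qubit $n$, including all phases. By Euler angles, that gate is three multiplexed rotations. For $n\le2$, the rotations of Step 4 suffice by themselves. ∎

### 3.2 MUX Circuit Structure

Ref. [6] implements a multiplexed rotation by looking up a word in H and T and running it one gate at a time. That takes depth at least the length of the word. The next proposition removes this obstacle. It uses a geometrically weighted linear combination of unitaries, as in [5, 6], followed by amplification, as in [9]. The difference is that it is exact and works in limited space.

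**Proposition 3.3.** *Let $\ell\ge2$ and $r\ge k+2$. For each $x\in\{0,1\}^k$, let $U_x$ be a word of length at most $\ell$ in H and T. Then $U=\sum_x|x\rangle\langle x|\otimes U_x$ is implemented exactly on $O(r)$ qubits with*
$$\text{depth}=O\Big(k+\log\ell+\frac{2^k\ell}{r\log r}+\frac\ell r\Big),\qquad \text{T-count}=O\Big(\sqrt{2^k\ell}+\frac{2^k\ell}{r}+\ell\Big).$$

We first set up the number system. Take $\nu$ independent coins, where coin $h\in\{0,\dots,\nu-1\}$ shows 1 with probability $\pi_h=2^{-2^h}$. Read the outcomes as the binary digits $i_h$ of an integer $i$. Its probability is
$$w_i=2^{-i}\prod_{h:\,i_h=0}(1-\pi_h),\qquad 0\le i<2^\nu.\tag{6}$$

**Lemma 3.4.** *Let $c\in[-1,1]$ be an integer multiple of $2^{-(2^\nu-1)}$. Then $c=\sum_id_iw_i$ for some integers $d_i$ with $|d_i|\le3$.*

*Proof.* We have $\pi_0=1/2$ and $\sum_{h\ge1}\pi_h\le1/3$. Hence $\prod_h(1-\pi_h)\ge1/3$, and $2^{-i}/3\le w_i\le2^{-i}$.

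Set $\rho_0=c$. For each $i$ in turn, let $d_i$ be an integer nearest to $\rho_i/w_i$, and set $\rho_{i+1}=\rho_i-d_iw_i$. Then $|\rho_{i+1}|\le w_i/2$. So $|\rho_i|\le2^{-i}$ for all $i$, which gives $|d_i|\le3$.

Both $\pi_h$ and $1-\pi_h$ are integer multiples of $\pi_h$. Thus $c$ and all the $w_i$ are integer multiples of the last weight, $\prod_h\pi_h=2^{-(2^\nu-1)}$. The final remainder is a multiple of that weight and has at most half its magnitude, so it is zero. ∎

Appendix A constructs the two subroutines that we need.

- **COIN** (Lemma A.1). For any integer $p\ge1$, it prepares a state $\sum_i\sqrt{w_i}\,|i\rangle|\xi_i\rangle$, with unit vectors $|\xi_i\rangle$. It uses $O(\nu+p)$ qubits, $O(2^\nu)$ gates and depth $O(\nu+2^\nu/p)$.
- **LOOKUP** (Lemma A.3). For any Boolean function $f$ on $m$ bits and any $r\ge\max(m,2)$, it implements the phase $(-1)^f$. It uses $O(r)$ ancillas, depth $O(m+2^m/(r\log r))$ and T-count $O(2^{m/2}+2^m/r)$.

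*Proof of Proposition 3.3.* Steps 1–4 treat the case $\ell\le r^2$. Let $\nu$ be the least integer with $2^\nu\ge\ell+2$.

*Step 1: expand the words.* The entries of $U_x$ lie in $2^{-\ell}\mathbb Z[\omega]$. For $P\in\{I,X,Z,XZ\}$, write
$$u_P=\tfrac12\operatorname{tr}(P^\dagger U_x)=c_0+c_1\omega+c_2\omega^2+c_3\omega^3,\qquad c_j\in2^{-\ell-1}\mathbb Z .$$
The automorphism $\sigma:\omega\mapsto-\omega$ maps $U_x$ to another unitary and fixes $P$. So $|u_P|\le1$ and $|\sigma(u_P)|\le1$. Taking the half-sum and half-difference gives $|c_0+c_2\omega^2|\le1$ and $|c_1+c_3\omega^2|\le1$. Hence every $|c_j|\le1$.

Let $V_g$ range over the sixteen unitaries $\omega^jP$ with $0\le j\le3$. We have written $U_x$ as a linear combination of the $V_g$ whose coefficients satisfy Lemma 3.4. Each resulting digit is half of a sum of eight signs. There is therefore a Boolean function $f$ on $k+\nu+7$ bits with
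$$U_x=\frac12\sum_{g=0}^{15}\ \sum_{i<2^\nu}\ \sum_{e=0}^{7}w_i\,(-1)^{f(x,g,i,e)}\,V_g .\tag{7}$$

*Step 2: block-encode.* Let PREP put $g$ and $e$ in uniform superposition and run COIN with $p=\min(r,2^\nu)$. The triple $(g,i,e)$ then has probability $w_i/128$.

Let $W$ apply PREP, then LOOKUP for $f$, then $V_g$ on the target controlled by $g$, and finally PREP$^\dagger$. The controlled $V_g$ takes $O(1)$ gates. By (7), the block of $W$ in which all qubits of PREP are zero equals $U/64$. The workspace of LOOKUP is restored on every input, so it need not be included in $\Pi$.

*Step 3: amplify exactly.* Put $\phi=\arcsin(1/64)$ and $s=\sin(101\phi)$. The number $s$ is an integer polynomial in $1/64$, so it is a dyadic rational. Since $|101\phi-\pi/2|<0.01$, the dyadic rational $\gamma=32(1-s)$ lies in $[0,1/2]$. It satisfies
$$\frac s2+\frac\gamma{64}=\frac12 .\tag{8}$$

Add a flag qubit and a constant-size register, and put the register in uniform superposition with Hadamard gates. Apply $W$, and then act according to the basis state of the register:

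- on half of the basis states, apply $(WRW^\dagger R)^{50}$;
- on a further fraction $\gamma$ of all the basis states, do nothing;
- on the remaining ones, flip the flag.

Then undo the Hadamard gates. In the first branch only the reflections $R$ need a control, because $WW^\dagger=I$. The flag flip is a fixed permutation and is covered by Fact 2.

By Fact 6 and (8), the all-zero block of this circuit is $U/2$. One more round of Fact 6, now with angle $\pi/6$, produces the block $U$. Since $U$ is unitary, all auxiliary qubits return exactly to zero.

*Step 4: count resources.* The circuit uses $O(1)$ calls to COIN, LOOKUP and their inverses. It also uses $O(1)$ possibly controlled reflections on $O(\nu+p)$ qubits. With Toffoli trees, each reflection takes $O(\ell)$ gates and depth $O(\nu)$.

The table has $\Theta(2^k\ell)$ entries. Its address length $k+\nu+7$ is $O(r)$, because $k\le r$ and $\ell\le r^2$. We can thus run LOOKUP with a parameter that is $\Theta(r)$. Adding the costs gives the stated bounds.

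*Step 5: long words.* If $\ell>r^2$, cut every word into $\lceil\ell/r^2\rceil$ consecutive, possibly empty, pieces of length at most $r^2$. Implement the corresponding multiplexors one after another, reusing the ancillas. Each is exact, and has depth $O(2^kr/\log r+r)$ and T-count $O(2^kr+r^2)$. Multiplying by $O(\ell/r^2)$ gives the stated bounds. ∎

We now remove the assumption that ancillas are available. The method uses conditionally clean ancillas [26, 27], which Ref. [10] applied to Boolean oracles.

**Proposition 3.5.** *Let $q\ge k+1$ and $L\ge2$. Every multiplexed rotation with $k$ controls is implemented to error $\delta=2^{-L}$ on at most $q$ qubits, with*
$$\text{depth}=O\Big(k+\log L+\frac{2^kL}{q\log 2q}+\frac Lq\Big),\qquad \text{T-count}=O\Big(\sqrt{2^kL}+\frac{2^kL}{q}+L\Big).$$

*Proof.* Let the rotations be $R_z(\theta_x)$. The error of a multiplexor is the largest error among its blocks. Let $C_1$ be an integer such that Proposition 3.3 uses at most $C_1r$ qubits, and let $k_0$ be a sufficiently large constant.

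*Case 1: $q\ge C_1(k+2)$.* Approximate each rotation by a word of length $O(L)$, using Fact 1. Apply Proposition 3.3 with $r=\lfloor q/C_1\rfloor$.

*Case 2: $q<C_1(k+2)$ and $k<k_0$.* Both $k$ and $q$ are bounded. Facts 4 and 1 give $O(L)$ gates with no ancillas.

*Case 3: $q<C_1(k+2)$ and $k\ge k_0$.* Now $q=\Theta(k)$, and we use no ancillas. Split $x=(y,z)$, where $z$ has $b=\lceil3\log k\rceil$ bits. Put $r=\lfloor k/(2C_1)\rfloor$. For large $k_0$ we have $r\ge b+2$, and the register $y$ has at least $C_1r$ qubits.

We treat the values $y_0$ of $y$ one at a time. After conjugating by X gates, we may assume that $y_0$ is the zero string. Choose words $A_z$ of length $O(L)$ within $\delta/2$ of $R_z(\theta_{y_0,z}/2)$.

Let $V$ be the circuit of Proposition 3.3 for these words, with $z$ as its controls and with *the register $y$ as its ancillas*. Let $\Lambda$ flip the target when $y=0$. By Fact 3, borrowing a qubit of $z$, this takes $O(k)$ gates. Apply
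$$\Lambda V^\dagger\Lambda V .$$

Because $V$ restores its ancillas exactly, it maps the subspace $y=0$ onto itself. Being unitary, it also preserves the orthogonal complement. On that complement $\Lambda$ is the identity, so the whole product is the identity.

On the subspace $y=0$, the product acts on the target as $XA_z^\dagger XA_z$. This is within $\delta$ of
$$XR_z(-\theta/2)XR_z(\theta/2)=R_z(\theta),\qquad\theta=\theta_{y_0,z}.$$
Each $y_0$ affects only its own blocks, so the total error is at most $\delta$.

Since $2^b\ge k^3$, one value of $y_0$ costs depth $O(2^bL/(k\log k))$ and T-count $O(2^bL/k)$. There are $2^{k-b}$ values. ∎

For $k=0$, a rotation has depth $O(\log L+L/q)$. This is optimal by Lemma 2.3 with $n=1$, since three rotations prepare any single-qubit state.

### 3.3 Overall depth and spacetime allocation

*Proof of Theorem 1.1.* Lemma 3.2 gives a circuit with a constant number $C_2$ of multiplexed rotations, each with at most $n-1$ controls. Implement each to error $\epsilon/C_2$ by Proposition 3.5. The errors add to at most $\epsilon$, and the ancillas are restored exactly. Since $n+\log L=\log K$, this proves (1) and (3) for any width $q\ge n$.

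To obtain (2), we cap the width at
$$q_*=\max\Big(n,\Big\lceil\frac{K}{\log^2K}+\frac{L}{\log K}\Big\rceil\Big).$$
As $n\le\log K$, we have $q_*\log K=\Theta(K/\log K+L)$ and $\log 2q_*=\Theta(\log K)$.

If $q\le q_*$, then (4) and (1) give
$$\mathrm{SA}=O\Big(q_*\log K+\frac K{\log2q}+L\Big),$$
which is within (2).

If $q>q_*$, use only $q_*$ qubits. The depth is then $O(\log K)$, and SA is $O(K/\log K+L)$. The T-count is $O(\sqrt K+\log^2K+L)=O(\sqrt K+L)$. So (1)–(3) hold together.

Lemmas 2.2 and 2.3 give the matching lower bounds. ∎

Lemma 2.3 also shows that depth $O(\log K)$ requires width $\Omega(q_*)$. At fixed error, the least-depth circuit therefore has depth $\Theta(n)$, width $\Theta(2^n/n^2)$, SA $\Theta(2^n/n)$ and T-count $\Theta(2^{n/2})$, and all four are optimal.

## 4 Preparing Many Independent States

With $O(N)$ shared ancillas, Ref. [1] prepares $w$ states in Clifford+T depth $O(w(L+\log n)+n+L)$. Theorem 1.1 lowers the cost per state by a factor of at least order $n$.

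**Corollary 4.1.** *Any $w$ states on $n$ qubits can be prepared, each to error $\epsilon$, with $N$ shared ancillas in depth $O(\log K+wL/n)$. For $w\le N/n$ this is optimal.*

*Proof.* If $q_*\le N$, prepare $\lfloor N/q_*\rfloor$ states at a time. The depth is
$$O\Big(\log K+\frac{w\,q_*\log K}{N}\Big),$$
and $q_*\log K/N=O(L/n)$.

If $q_*>N$, the same estimate gives $\log K=O(L/n)$. Prepare the states one at a time at width $N$. By (1), each takes depth $O(L/n)$.

For the lower bound, Lemma 2.1 yields $2^{wK/2}$ tuples of targets that need distinct circuits. The width is at most $2N$, so counting layers as in Lemma 2.3 gives depth $\Omega(wL/n)$. A single state already needs depth $\Omega(\log K)$. ∎

## 5 Applications

### 5.1 Controlled state preparation

Consider the map $|c\rangle|0^n\rangle\mapsto|c\rangle|\psi_c\rangle$, where $c$ has $j$ bits. In Algorithm 1, the number of rounds and the Hadamard layers do not depend on the state. It therefore suffices to add $c$ to the controls of every multiplexed rotation. The bounds (1)–(3) hold for all $q\ge j+n$, with $K=2^{j+n}L$.

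### 5.2 Block-encodings

A dense $N\times N$ matrix, divided by its Frobenius norm, is block-encoded by one state preparation and one controlled state preparation [29]. By Sec. 5.1, at fixed error this takes depth $O(n)$, SA $O(N^2/n)$ and T-count $O(N)$.

Our circuits restore their ancillas on every data input. They and their inverses can therefore be used directly within a linear combination of unitaries, or to reflect about $|\tilde\psi\rangle$.

## Appendix A: Circuit implementations

### A.1 COIN

**Lemma A.1.** *Let $\nu,p\ge1$ be integers. A state $\sum_i\sqrt{w_i}\,|i\rangle|\xi_i\rangle$, with $w_i$ as in (6), can be prepared exactly on $O(\nu+p)$ qubits, with $O(2^\nu)$ gates and depth $O(\nu+2^\nu/p)$.*

*Proof.* We first build an *elementary coin*, which shows 1 with probability exactly $4^{-t}$ and uses $O(t)$ gates on $O(1)$ qubits. The use of four squares follows [24], and the reduction of denominators follows [16, 25].

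Write $4^t-1=a_1^2+a_2^2+a_3^2+a_4^2$ with integers $a_j$. In the three-qubit state
$$v=2^{-t}(a_1,a_2,a_3,a_4,1,0,0,0),$$
the first qubit equals 1 with probability $4^{-t}$.

Consider any unit vector $z/2^j$ with $z\in\mathbb Z^8$ and $j\ge1$. Since $\sum_iz_i^2\equiv0\pmod4$, the odd entries split into groups of four. In each group, change signs so that all four entries are $1$ modulo $4$, and apply $\mathrm H\otimes\mathrm H$ to those four coordinates. The new entries are even integers, so $j$ drops by one.

After $t$ such steps and a signed permutation, $v$ becomes $|000\rangle$. Each step comes from a fixed finite set of orthogonal matrices with dyadic entries, so it costs $O(1)$ gates by Fact 2. Running the steps backward prepares $v$.

Now let $\tau\ge1$ be the least power of two with $\tau\ge2^\nu/p$. Coin $0$ is a Hadamard gate. For $h\ge1$ we have $\pi_h=4^{-2^{h-1}}$, and there are two cases.

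- If $2^{h-1}\le\tau$, use one elementary coin with $t=2^{h-1}$.
- Otherwise, use $2^{h-1}/\tau$ elementary coins with $t=\tau$, and compute their AND with a Toffoli tree.

All elementary coins run in parallel on disjoint qubits, so their outcomes are independent. There are at most $\nu+p$ of them. The depth is $O(\tau+\nu)$, and the gate count is $O(\sum_h2^h)$. ∎

### A.2 Bilinear phases

The next bound is of the kind proved in [11], and it rests on Lupanov's sharing of partial sums [12]. We give a direct circuit because App. B uses its form.

**Lemma A.2.** *Let $s\ge2$, $1\le c\le s$ and $M\in\mathbb F_2^{s\times s}$. The map $|u,v\rangle\mapsto(-1)^{u^TMv}|u,v\rangle$ is implemented by a Clifford circuit with $O(cs)$ ancillas and depth $O(\log s+s/(c\log s))$.*

*Proof.* Put $b=\lceil\frac12\log s\rceil$, so that $b^22^b=O(s)$. Cut $u$ into blocks of at most $b$ bits. Group the blocks into $\lceil s/b^2\rceil$ batches of at most $b$ blocks. For a block $B$, put $y_{B,j}=\bigoplus_{i\in B}M_{ij}u_i$. Then
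$$u^TMv=\bigoplus_{B,j}y_{B,j}v_j .$$

Make $c$ copies of $v$ in ancillas. One batch is processed, using one copy of $v$, as follows.

1. For each block, compute all of its at most $2^b$ parities. To do this, copy each bit $2^b$ times, so that every parity is summed from private copies. This takes $O(b2^b)$ ancillas per block and depth $O(b)$.
2. For each block $B$, classify the columns $j$ by which parity $y_{B,j}$ is. Cut each class into groups of at most $b$ columns, which gives at most $2^b+s/b$ groups. Give each group its own copy of its parity, in depth $O(\log s)$.
3. Apply CZ between the qubit of each group and the copy of $v_j$, for every $j$ in that group. These gates form a bipartite graph of maximum degree at most $b$. By König's edge-coloring theorem, they fit in $b$ layers.
4. Undo Steps 2 and 1.

A batch takes $b\cdot O(b2^b+s/b)=O(s)$ ancillas and depth $O(\log s)$. Different batches read disjoint bits of $u$, so $c$ of them can run at once. At the end, erase the copies of $v$. The total depth is $O(\log s\cdot\lceil s/(cb^2)\rceil)$. ∎

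### A.3 LOOKUP

We write the table as a bilinear form in two one-hot registers, as in [8].

**Lemma A.3.** *Let $f:\{0,1\}^m\to\{0,1\}$ and $r\ge\max(m,2)$. The phase $(-1)^f$ is implemented exactly with $O(r)$ ancillas, depth $O(m+2^m/(r\log r))$ and T-count $O(2^{m/2}+2^m/r)$.*

*Proof.* By adding a dummy bit, which changes only constants, assume that $m$ is even. Put $\mu=\min(m/2,\lfloor\log r\rfloor)$ and $s=2^\mu$. Split the address as $(z,x,y)$, where $x$ and $y$ have $\mu$ bits each.

Compute the one-hot encodings $u,v\in\{0,1\}^s$ of $x$ and $y$, and erase them at the end. For each encoding, first make $2^h$ copies of bit $h$, for all $h$ in parallel. Then grow the binary tree of prefix indicators one level at a time. This takes $O(s)$ gates and ancillas and depth $O(\mu)$.

*If $\mu=m/2$*, then $z$ is empty and $f=u^TMv$, where $M_{xy}=f(x,y)$. Apply Lemma A.2 with $c=\min(s,\lfloor r/s\rfloor)$. If $c=s$, the depth is $O(m)$. Otherwise $r<s^2$ and $c\ge r/(2s)$, so
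$$\frac{s}{c\log s}\le\frac{4s^2}{r\log r}.$$
The T-count is $O(s)$ in both cases.

*If $\mu<m/2$*, then $s>r/2$ and $m=O(s)$. For each of the $2^m/s^2$ values $z_0$, do the following.

1. Compute the bit $[z=z_0]$, copy it $s$ times, and compute $u'=[z=z_0]\,u$.
2. Apply Lemma A.2 to $(u',v)$, with $c=1$ and $M_{xy}=f(z_0,x,y)$.
3. Undo Step 1.

Each value costs depth $O(s/\log s)$ and T-count $O(s)$. Summing over $z_0$ proves the lemma. ∎

## Appendix B: Dirty ancillas

An ancilla is *dirty* if it may start in any state, possibly entangled with other systems, and must be restored. The cancellation used below is standard. See [7] for table lookup and [28] for Clifford circuits.

**Corollary B.1.** *Depth $O(\log K)$, SA $O(K/\log K+L)$ and T-count $O(\sqrt K+L)$ are achieved together on $O(q_*)$ qubits, of which only $O(\sqrt K+L/\log K)$ need to be clean. The SA bound includes the dirty qubits.*

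*Proof.* In Lemma A.2, the registers $u$ and $v$ act only as controls of CNOTs, and every CNOT is undone. If the ancillas start in a basis state $d$, the circuit therefore restores $d$ and applies the phase $(-1)^{\Phi(u,v,d)}$, where
$$\Phi(u,v,d)=\bigoplus_e\big(\alpha_e(u)\oplus\alpha'_e(d)\big)\big(\beta_e(v)\oplus\beta'_e(d)\big).$$
Here $e$ ranges over the CZ gates, and $\alpha_e,\alpha'_e,\beta_e,\beta'_e$ are linear forms.

Deleting the CNOTs controlled by $u$ has the effect of setting $u=0$, and likewise for $v$. Run all four versions of the circuit. The total exponent is
$$\Phi(u,v,d)\oplus\Phi(0,v,d)\oplus\Phi(u,0,d)\oplus\Phi(0,0,d)=\bigoplus_e\alpha_e(u)\beta_e(v)=u^TMv .$$
So all ancillas of Lemma A.2 may be dirty, at four times the cost.

Now take width $q_*$. We may assume that $K$ is large, since otherwise $q_*=O(1)$. Then Case 1 of Proposition 3.5 applies, and $\ell\le r^2$ in Proposition 3.3.

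Outside Lemma A.2, LOOKUP uses $O(\sqrt K)$ ancillas. Run COIN with $p=\lceil\ell/\log K\rceil$, which keeps its depth at $O(\log K)$. COIN and the reflections then use $O(\log K+L/\log K)$ qubits. These and the $n$ data qubits are the only ones that must be clean. The SA bound follows from (4). ∎

At fixed error, only $O(2^{n/2})$ of the $\Theta(2^n/n^2)$ qubits need to be clean.
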